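\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A direct proof for nonlocal Robin boundary conditions]{A direct proof of the generation theorem for diffusion with nonlocal Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
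We consider an elliptic operator with bounded measurable coefficients on a bounded Lipschitz set $\Omega\subset\R^d$, together with the boundary condition
\[
\partial_\nu^{\cA}u(z)+\beta(z)u(z)=\int_{\Ob}u(x)\,\mu(z)(\mathrm{d}x),\qquad z\in\partial\Omega .
\]
Arendt, Kunkel and Kunze proved that it generates a holomorphic strong Feller semigroup on $L^\infty(\Omega)$ which is strongly continuous on $C(\Ob)$. We give a short proof that uses neither Gaussian estimates nor Greiner's perturbation theorem. The resolvent estimate is obtained by testing the equation with truncations supported near a maximum point of $|u|$. The proof needs no sign condition on $\beta$ and no common dominating measure for the $\mu(z)$.
\end{abstract}

\subjclass[2020]{47D06, 47D07, 35J25}
\keywords{Nonlocal boundary condition, holomorphic semigroup, strong Feller property}

\maketitle

\section{Introduction}

Nonlocal boundary conditions entered the theory of diffusion processes through the work of Feller \cite{feller} in one dimension and of Ventsel' \cite{ventsel} in several. For smooth data, the corresponding semigroups were constructed by Sato and Ueno \cite{su} and by many later authors, see \cite{taira}. Arendt, Kunkel and Kunze \cite{akk} treated conditions of Robin type for measurable coefficients and Lipschitz boundaries, and they showed that the semigroup is holomorphic for the supremum norm. The purpose of this article is to give a simpler proof of their theorem.

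Throughout, $\Omega\subset\R^d$ is bounded and open with Lipschitz boundary, and $\sigma$ is the surface measure. Function spaces are complex, but all pairings, including $\xi\cdot\zeta$ and $[u,v]:=\int_\Omega uv\dx x$, are bilinear. The following assumptions are in force in the whole article.

\begin{hyp}\label{hyp}
\leavevmode
\begin{enumerate}[(a)]
\item The coefficients $a\colon\Omega\to\R^{d\times d}$, $b,c\colon\Omega\to\R^d$ and $d_0\colon\Omega\to\R$ are bounded and measurable. For some $\eta>0$ we have $a(x)\xi\cdot\xi\geq\eta|\xi|^2$ for all $\xi\in\R^d$ and almost all $x$.
\item The exponent $p\in[2,\infty)$ satisfies $p>d-1$, and $\beta\in L^p(\partial\Omega)$.
\item For each $z\in\partial\Omega$, $\mu(z)$ is a complex Borel measure on $\Ob$. The function $z\mapsto\la u,\mu(z)\ra:=\int_{\Ob}u(x)\,\mu(z)(\mathrm{d}x)$ is measurable for all $u\in C(\Ob)$, and $\int_{\partial\Omega}\|\mu(z)\|^p\dx\sigma(z)<\infty$.
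\end{enumerate}
\end{hyp}

For $u,v\in H^1(\Omega)$ let
\[
\fa[u,v]:=\int_\Omega (a\nabla u+ub)\cdot\nabla v+(c\cdot\nabla u+d_0u)v\dx x,
\]
and let $\cA u$ be the distribution $-\operatorname{div}(a\nabla u+ub)+c\cdot\nabla u+d_0u$.

\begin{defn}\label{d.conormal}
Suppose that $u\in H^1(\Omega)$, $\cA u\in L^2(\Omega)$ and $h\in L^2(\partial\Omega)$. Then $\partial_\nu^{\cA}u=h$ means that $\fa[u,v]-[\cA u,v]=\int_{\partial\Omega}hv\dx\sigma$ for all $v\in H^1(\Omega)$.
\end{defn}

The operator $A=A_{\beta,\mu}$ on $L^\infty(\Omega)$ is given by $Au:=-\cA u$ on the domain
\[
D(A):=\big\{u\in H^1(\Omega)\cap C(\Ob):\ \cA u\in L^\infty(\Omega),\ \partial_\nu^{\cA}u+\beta u=\la u,\mu(\cdot)\ra\big\}.
\]

\begin{thm}\label{t.main}
Under Hypothesis \ref{hyp}, $A$ is the generator of a holomorphic semigroup $T$ on $L^\infty(\Omega)$, and $T(t)$ is a strong Feller operator for every $t>0$. The space $C(\Ob)$ is invariant, and on it $T$ is a strongly continuous holomorphic semigroup, generated by the part of $A$ in $C(\Ob)$.
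\end{thm}

This contains Theorems 1.3 and 5.1 of \cite{akk}. There it is also assumed that $0\leq\beta\in L^\infty(\partial\Omega)$ and that all $\mu(z)$ are absolutely continuous with respect to one finite measure. We do not revisit the results of \cite{akk} on positivity and asymptotic behavior.
\medskip

We now describe how our argument relates to earlier work. The only previous proof known to us is the one in \cite{akk}, which has two stages. The first is the case $\mu=0$. It rests on Gaussian bounds for the Robin heat kernel \cite{ate,daners}, on the passage from such bounds to holomorphy on $L^\infty(\Omega)$ \cite{ate}, on ultracontractivity, and on Nittka's results on $C(\Ob)$ \cite{nittka}, which depend on the De Giorgi--Nash theorem. In the second stage, Greiner's perturbation theorem \cite{greiner} is extended to generators without dense domain and to the strong Feller property, and the nonlocal term is shown to be compact. Later articles address related questions, such as ultracontractivity for boundary operators acting on $L^2(\partial\Omega)$ \cite{gm,schwerdt} and nonlocal Wentzell--Robin conditions \cite{kmp}.

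We replace both stages by one a priori estimate for $A$ itself. Let $\lambda u-Au=f$ with $\Re\lambda\geq0$ and $\|u\|_\infty=1$, and put $r^{-2}=1+\|f\|_\infty$. Consider the ball of radius $r$ around a maximum point of $|u|$. The real part of the equation, in which the term with $\lambda$ can be discarded, shows that the peak of $|u|$ is not thin: the mass of $|u|^2$ in this ball is at least of order $r^d$. The full equation shows that $|\lambda|$ times this mass is at most of order $r^{d-2}$. Hence $|\lambda|\leq Cr^{-2}$, and this is the resolvent estimate. Nonlocality causes no extra work, because $\|u\|_\infty=1$ already bounds the boundary data in $L^p(\partial\Omega)$.

This estimate needs only the Sobolev and trace inequalities. The rest of the theorem follows from the Fredholm alternative. The compactness required there comes from the interior De Giorgi--Nash theorem, applied to a local problem with one fixed real parameter. No other result on differential equations is quoted.

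The individual devices are classical. Localizing a resolvent equation near a maximum point is the idea of the Masuda--Stewart method \cite{stewart}, where it is combined with $W^{2,q}$-estimates that are not available here. Discarding $\lambda$ by passing to the modulus is in the spirit of Kato's inequality. The truncations are those of De Giorgi and Stampacchia, and the differential inequality that replaces their iteration is from \cite[Chapter 2, Lemma 5.1]{lu}. We follow Nittka \cite{nittka} in treating boundary data as functionals on a Sobolev space, in reflecting at the boundary, and in proving density of the domain by approximating right-hand sides.

The article is organized as follows. Section \ref{s.prelim} fixes terminology and the weak formulation. The a priori estimate is proved in Section \ref{s.estimate}, the compactness statement in Section \ref{s.local}, and Theorem \ref{t.main} in Section \ref{s.nonlocal}.

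\section{Preliminaries}\label{s.prelim}

\subsection{Holomorphic semigroups and strong Feller operators}
An operator $A$ on a Banach space $X$ \emph{generates the holomorphic semigroup} $T\colon(0,\infty)\to\mathscr{L}(X)$ if $T(t+s)=T(t)T(s)$, if $T$ has a holomorphic extension to a sector around $(0,\infty)$ which is bounded near $0$, and if $R(\lambda,A)=\int_0^\infty e^{-\lambda t}T(t)\dx t$ for large real $\lambda$. Continuity at $t=0$ is not required. We use the basic theorem on such semigroups; see \cite[Section 2.1]{lunardi}, in particular Propositions 2.1.1, 2.1.4 and 2.1.11.

\begin{thm}\label{t.hol}
Suppose that $R(\lambda,A)$ exists and $\|\lambda R(\lambda,A)\|$ is bounded on some right half-plane. Then $A$ generates a holomorphic semigroup $T$. For $t>0$ the operator $T(t)$ commutes with the resolvent and maps $X$ into $D(A)$, and $AT(t)$ is bounded. On $\overline{D(A)}$ the semigroup is strongly continuous and holomorphic, and its generator is the part of $A$ in $\overline{D(A)}$.
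\end{thm}

As in \cite[Definition 2.7]{akk}, we call $S\in\mathscr{L}(L^\infty(\Omega))$ a \emph{strong Feller operator} if its range lies in $C(\Ob)$ and $Sf_n\to Sf$ pointwise on $\Ob$ whenever $(f_n)$ is bounded in $L^\infty(\Omega)$ and $f_n\to f$ almost everywhere.

\subsection{The weak formulation}
For the embedding and trace theorems on Lipschitz sets we refer to \cite[Chapter 2]{necas}. The embedding $W^{1,1}(\Omega)\hookrightarrow L^{d/(d-1)}(\Omega)$ (into $L^\infty(\Omega)$ if $d=1$) and H\"older's inequality give
\begin{equation}\label{eq.sobolev}
\|v\|_1\leq C|E|^{1/d}\|v\|_{W^{1,1}(\Omega)}\qquad\text{if $v$ vanishes outside $E\subset\Omega$.}
\end{equation}

Put $q:=pd/(d-1)$ if $d\geq2$ and $q:=2$ if $d=1$. Then $q>d$ and $q\geq2$. With $q'$ the conjugate exponent, let
\[
W:=W^{1,q'}(\Omega),
\]
so that $H^1(\Omega)\hookrightarrow W$. By the Hahn--Banach theorem, every $F$ in the dual space $W'$ can be written as
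\begin{equation}\label{eq.rep}
\la F,v\ra=\int_\Omega g_0v+g\cdot\nabla v\dx x\qquad\text{with}\quad\|g_0\|_q+\|g\|_q\leq C\|F\|_{W'}.
\end{equation}
We embed $L^q(\Omega)$ into $W'$ by $f\mapsto[f,\cdot\,]$. Then $L^\infty(\Omega)$ is dense in $W'$, since $W$ is reflexive and $L^\infty(\Omega)$ separates its points.

The trace is bounded from $W$ to $L^{p'}(\partial\Omega)$. Indeed, for $d\geq2$ we have $1<q'<d$, and the trace exponent $q'(d-1)/(d-q')$ equals $p'$; for $d=1$ the claim is clear. By Hypothesis \ref{hyp}(b) and (c), the formula
\[
\la\Phi u,v\ra:=\int_{\partial\Omega}\big(\la u,\mu(z)\ra-\beta(z)u(z)\big)v(z)\dx\sigma(z)
\]
therefore defines a bounded operator $\Phi\colon C(\Ob)\to W'$. Given $F\in W'$ and $\lambda\in\mathbb{C}$, we consider the problem
\begin{equation}\label{eq.weak}
u\in H^1(\Omega)\cap C(\Ob),\qquad \lambda[u,v]+\fa[u,v]=\la F+\Phi u,v\ra\quad\text{for all }v\in H^1(\Omega).
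\end{equation}
For $F=f\in L^\infty(\Omega)$ this is equivalent to $u\in D(A)$ and $\lambda u-Au=f$. In fact, the identity for $v\in C_c^\infty(\Omega)$ says that $\cA u=f-\lambda u$. Given this, the identity for all $v$ is the boundary condition in the sense of Definition \ref{d.conormal}.

\section{The a priori estimate}\label{s.estimate}

\begin{prop}\label{p.apriori}
There is a constant $M>0$ such that
\[
|\lambda|\,\|u\|_\infty\leq M\big(\|u\|_\infty+\|\lambda u-Au\|_\infty\big)
\]
whenever $u\in D(A)$ and $\Re\lambda\geq0$.
\end{prop}

\begin{proof}
The letters $C$ and $\kappa$ denote positive constants that depend only on $\Omega$ and the data in Hypothesis \ref{hyp}. We may assume that $\|u\|_\infty=1=|u(x_0)|$ for some $x_0\in\Ob$. Put
\[
f:=\lambda u-Au,\qquad r:=(1+\|f\|_\infty)^{-1/2}\in(0,1].
\]
We have to show that $|\lambda|\leq Cr^{-2}$.

Represent $\Phi u$ by $g_0$ and $g$ as in \eqref{eq.rep}, so that $\|g_0\|_q+\|g\|_q\leq C$. Then \eqref{eq.weak} reads
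\[
\lambda[u,v]+\int_\Omega a\nabla u\cdot\nabla v=\int_\Omega(f+g_0-d_0u-c\cdot\nabla u)v+(g-ub)\cdot\nabla v .
\]
We collect the data in the single function $G:=r^{-1}+|g_0|+|g|+|b|+|c|+|d_0|\geq1$. Since $|u|\leq1$ and $|f|\leq r^{-2}$, we obtain
\begin{equation}\label{eq.basic}
\Big|\lambda[u,v]+\int_\Omega a\nabla u\cdot\nabla v\Big|\leq\int_\Omega\big(G^2+G|\nabla u|\big)|v|+G|\nabla v|\qquad(v\in H^1(\Omega)).
\end{equation}

For $0\leq k<1$ define
\[
w_k(x):=\Big(|u(x)|^2-\frac{|x-x_0|}{r}-k\Big)^+,\qquad E_k:=\{x\in\Omega:w_k(x)>0\},
\]
and put $m(k):=r^{-d}|E_k|$ and $H_k:=w_k|\nabla u|+|\nabla w_k|$. As $H^1(\Omega)\cap L^\infty(\Omega)$ is an algebra, $w_k$, $w_k\bar u$ and $w_k^2\bar u$ belong to $H^1(\Omega)$. We have $0\leq w_k\leq|u|^2\leq1$, and $H_k\in L^2(\Omega)$ vanishes almost everywhere outside $E_k$. Moreover, $E_k\subset B(x_0,r)$. Since $r\leq1$ and $q>d$, it follows that
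\begin{equation}\label{eq.G}
m(k)\leq C\qquad\text{and}\qquad\|G\|_{L^q(E_k)}\leq r^{-1}|E_k|^{1/q}+C\leq Cr^{d/q-1}.
\end{equation}

\emph{Step 1. An energy bound which does not involve $\lambda$.}
Take $v=w_k\bar u$. Then $|v|\leq w_k$, $|\nabla v|\leq H_k$ and $\Re(\lambda[u,v])=\Re\lambda\int_\Omega w_k|u|^2\geq0$. On $E_k$ the vectors $\nabla|u|^2=2\Re(\bar u\nabla u)$ and $\nabla w_k$ differ by a vector of length $1/r$. As $a$ is real, we find that almost everywhere
\begin{align*}
\Re(a\nabla u\cdot\nabla v)&=w_k\Re(a\nabla u\cdot\nabla\bar u)+\tfrac12a\nabla|u|^2\cdot\nabla w_k\\
&\geq\eta w_k|\nabla u|^2+\tfrac\eta2|\nabla w_k|^2-Cr^{-1}|\nabla w_k|\ \geq\ \tfrac\eta4H_k^2-CGH_k .
\end{align*}
Thus \eqref{eq.basic} gives $\frac\eta4\int_{E_k}H_k^2\leq\int_{E_k}(G^2+CGH_k)$. We absorb the last term by Young's inequality and then use H\"older's inequality and \eqref{eq.G}. The result is
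\begin{equation}\label{eq.energy}
\int_{E_k}(G^2+H_k^2)\leq C\int_{E_k}G^2\leq Cr^{2d/q-2}|E_k|^{1-2/q}=Cr^{d-2}m(k)^{1-2/q}.
\end{equation}

\emph{Step 2. A lower bound for the mass.}
Let $y(k):=r^{-d}\int_\Omega w_k$ and $\delta:=\frac1d-\frac1q>0$. Since $w_k+|\nabla w_k|\leq G+H_k$, we infer from \eqref{eq.sobolev}, the Cauchy--Schwarz inequality and \eqref{eq.energy} that
\[
y(k)\leq Cr^{-d}|E_k|^{\frac1d+\frac12}\Big(\int_{E_k}(G^2+H_k^2)\Big)^{1/2}\leq Cm(k)^{1+\delta}.
\]
By Fubini's theorem $y(k)=\int_k^1m(t)\dx t$, so $y$ is Lipschitz continuous with $y'=-m$ almost everywhere. Also, $y>0$ on $[0,1)$, because $w_k$ is continuous on $\Ob$ and $w_k(x_0)=1-k$. Consequently,
\[
-\big(y^{\delta/(1+\delta)}\big)'=\tfrac{\delta}{1+\delta}\,m\,y^{-1/(1+\delta)}\geq\kappa\qquad\text{almost everywhere on }(0,1).
\]
Integrating over $[0,\frac12]$ gives $y(0)\geq\kappa$, with a new $\kappa$. By H\"older's inequality,
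\begin{equation}\label{eq.mass}
\int_\Omega w_0^2|u|^2\geq\int_\Omega w_0^3\geq|E_0|^{-2}\Big(\int_\Omega w_0\Big)^3=r^d\,\frac{y(0)^3}{m(0)^2}\geq\kappa r^d .
\end{equation}

\emph{Step 3. The bound for $\lambda$.}
Now take $v=w_0^2\bar u$. Then $|v|\leq w_0$ and $|\nabla v|\leq2w_0H_0$; in particular, $|\nabla u||\nabla v|\leq2H_0^2$. Hence \eqref{eq.basic} and \eqref{eq.energy} yield
\[
|\lambda|\int_\Omega w_0^2|u|^2=\big|\lambda[u,v]\big|\leq C\int_{E_0}(G^2+H_0^2)\leq Cr^{d-2}.
\]
Together with \eqref{eq.mass} this shows that $|\lambda|\leq Cr^{-2}$.
\end{proof}

\section{Local Neumann boundary conditions}\label{s.local}

We recall the interior De Giorgi--Nash theorem \cite[Theorem 8.24]{gt}.

\begin{thm}\label{t.dgn}
Let $q>d\geq2$, let $B\subset\R^d$ be a ball, and let $B'$ be the concentric ball of half the radius. Let $\fa_B$ be a form on $H^1(B)$ whose coefficients satisfy Hypothesis \ref{hyp}(a) on $B$. There are $\gamma\in(0,1)$ and $C>0$ with the following property. If $u\in H^1(B)$, $g_0\in L^q(B)$ and $g\in L^q(B)^d$ are real-valued and $\fa_B[u,v]=\int_Bg_0v+g\cdot\nabla v\dx x$ for all $v\in C_c^\infty(B)$, then
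\[
\|u\|_{C^\gamma(\overline{B'})}\leq C\big(\|u\|_2+\|g_0\|_q+\|g\|_q\big).
\]
\end{thm}

The next lemma is a known consequence, cf.\ \cite[Proposition 3.6]{nittka}. We include the reflection argument for completeness.

\begin{lem}\label{l.neumann}
There is $\omega>0$ such that for every $F\in W'$ exactly one function $u=:KF$ in $H^1(\Omega)$ satisfies
\[
\omega[u,v]+\fa[u,v]=\la F,v\ra\qquad\text{for all }v\in H^1(\Omega).
\]
The operator $K$ maps $W'$ compactly into $C(\Ob)$.
\end{lem}

\begin{proof}
For large $\omega$, Young's inequality gives $\omega\|u\|_2^2+\Re\fa[u,\bar u]\geq\frac\eta2\|u\|_{H^1}^2$. By the Lax--Milgram theorem, $K\colon W'\to H^1(\Omega)$ is well defined and bounded. If $d=1$, then $H^1(\Omega)$ embeds compactly into $C(\Ob)$ and we are done.

Let $d\geq2$. We absorb $\omega$ into $d_0$ and write $F$ as in \eqref{eq.rep}. Since the coefficients are real, we may assume that $g_0$, $g$ and $u=KF$ are real. By compactness of $\Ob$ and the Arzel\`a--Ascoli theorem, it suffices to bound a H\"older norm of $u$ by $C\|F\|_{W'}$ in a fixed relative neighborhood of each point of $\Ob$. At interior points Theorem \ref{t.dgn} does this.

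Near a boundary point, in suitable Cartesian coordinates, $\Omega$ is the region above the graph of a Lipschitz function $\psi$. The bi-Lipschitz substitution $(x',x_d)\mapsto(x',x_d+\psi(x'))$ preserves the form of the equation and Hypothesis \ref{hyp}(a), and it changes the relevant norms by bounded factors only. So we may assume that the equation holds on a half-ball $B^+=B\cap\{x_d>0\}$ centered at $0$, for all test functions in $C_c^\infty(B)$. Let $J(x',x_d):=(x',-x_d)$. Extend $u$, $d_0$ and $g_0$ evenly to $B$, and for $x_d<0$ put
\[
a(x):=Ja(Jx)J,\quad b(x):=Jb(Jx),\quad c(x):=Jc(Jx),\quad g(x):=Jg(Jx).
\]
Then $u\in H^1(B)$, and Hypothesis \ref{hyp}(a) holds on $B$. Substituting $x\mapsto Jx$ in the lower half-ball, we see that the equation on $B$ with test function $v\in C_c^\infty(B)$ is just the equation on $B^+$ with test function $v+v\circ J$. It is therefore satisfied, and Theorem \ref{t.dgn} gives the required bound.
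\end{proof}

\section{Nonlocal boundary conditions}\label{s.nonlocal}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $M$ be as in Proposition \ref{p.apriori} and let $\Re\lambda>2M$. Then
\begin{equation}\label{eq.res}
|\lambda|\,\|u\|_\infty\leq2M\|\lambda u-Au\|_\infty\qquad(u\in D(A)).
\end{equation}

(a) \emph{Generation.}
By Lemma \ref{l.neumann}, $L_\lambda u:=K(\Phi u+(\omega-\lambda)u)$ defines a compact operator on $C(\Ob)$, and $u\in C(\Ob)$ solves \eqref{eq.weak} if and only if $u-L_\lambda u=KF$. For $F=0$ the only solution is $u=0$, by \eqref{eq.res}. The Fredholm alternative shows that $I-L_\lambda$ is invertible. Hence for every $F\in W'$ problem \eqref{eq.weak} has the unique solution $R_\lambda F$, where
\[
R_\lambda:=(I-L_\lambda)^{-1}K\colon W'\to C(\Ob)
\]
is bounded. The restriction of $R_\lambda$ to $L^\infty(\Omega)$ is thus the resolvent $R(\lambda,A)$, and $\|\lambda R(\lambda,A)\|\leq2M$ by \eqref{eq.res}. According to Theorem \ref{t.hol}, $A$ generates a holomorphic semigroup $T$. From now on we keep $\lambda$ fixed.
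\smallskip

(b) \emph{The strong Feller property.}
Let $t>0$. The range of $T(t)$ lies in $D(A)\subset C(\Ob)$. For $f\in L^\infty(\Omega)$ we have $T(t)f=(\lambda-A)T(t)R_\lambda f$. As $(\lambda-A)T(t)$ is bounded and $L^q(\Omega)\hookrightarrow W'$, it follows that
\[
\|T(t)f\|_\infty\leq C_t\|f\|_q .
\]
If $(f_n)$ is bounded in $L^\infty(\Omega)$ and $f_n\to f$ almost everywhere, then $f_n\to f$ in $L^q(\Omega)$. So $T(t)f_n\to T(t)f$, even uniformly on $\Ob$.
\smallskip

(c) \emph{The restriction to $C(\Ob)$.}
Let $\varphi$ be a polynomial. Since $\varphi$ and $\nabla\varphi$ are bounded on $\Omega$, the expression
\[
\la F,v\ra:=\lambda[\varphi,v]+\fa[\varphi,v]-\la\Phi\varphi,v\ra
\]
makes sense for $v\in W$ and defines an element $F$ of $W'$. By construction $\varphi=R_\lambda F$. Choose $f_n\in L^\infty(\Omega)$ with $f_n\to F$ in $W'$. Then $R_\lambda f_n\in D(A)$ and $R_\lambda f_n\to\varphi$ uniformly. Polynomials are dense in $C(\Ob)$, so $\overline{D(A)}=C(\Ob)$. The remaining assertions now follow from Theorem \ref{t.hol}.
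\end{proof}

We close with a boundary condition to which Theorem \ref{t.main} applies but which is excluded by the hypotheses of \cite{akk}.

\begin{example}
Let $\Omega$ be the unit ball in $\R^d$, $d\geq2$, and consider the condition $\partial_\nu^{\cA}u(z)+u(z)=u(z/2)$. Here $\beta=1$ and $\mu(z)$ is the Dirac measure at $z/2$, so parts (b) and (c) of Hypothesis \ref{hyp} hold. A measure dominating all $\mu(z)$ would have uncountably many atoms and hence cannot be finite.
\end{example}

\end{document}
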